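# Critical Angular Momentum and Shifted Magic Number Sequences in Vertically Coupled Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magic angular momenta of two identical, vertically coupled quantum dots in the lowest Landau level are determined analytically for weak tunneling. For three electrons and a large separation $d$, we prove that the period-two sequence ends at $L\simeq d^2/3\lambda^2$, where $\lambda$ is the effective magnetic length. It is followed by a range in which every integer is magic. A geometric phase in the tunneling amplitude can then produce period-three sequences $L\equiv1,2 \pmod 3$, which a single dot does not have. The critical angular momentum at which the single-dot sequence takes over is given asymptotically by one closed equation. For four to seven electrons we prove power laws for this crossover, with exponents and prefactors fixed by an Ising model on the electron molecule.

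---

Electrons in the lowest Landau level have their kinetic energy quenched, so correlation decides their ground state. In a quantum dot this selects particular total angular momenta $L$, the magic numbers [1]. They are usually explained by an electron molecule: a configuration of $N$ electrons with $n$-fold symmetry satisfies the Pauli principle without vibrating only if $L\equiv L_0=N(N-1)/2 \pmod n$. Expansions about this molecule describe single dots well at large $L$ [2].

A second dot stacked on the first adds a layer pseudospin [3]. Imamura, Maksym and Aoki [4] diagonalized the three-electron problem and found the sequence $3,5,7,9$, which gives way to period three at a critical angular momentum that depends on the tunneling. They later included spin and higher Landau levels, and found a change from period two to period four for four electrons [5]. Barberán and Soto [6] surveyed $N=3,5,6$ numerically with a stricter criterion for magic numbers. For $N=3$ they noticed an interval of tunneling strengths in which neither period appears. Classical double-layer molecules have also been studied [7].

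These works leave two questions open. How does the critical angular momentum depend on the tunneling, the separation and the electron number? And which sequences occur below it? Here we answer both for weak tunneling, with proofs. To our knowledge, neither a formula for the crossover nor the shifted sequences found below have been given before.

We use the model of Ref. [4] with $N$ spin-polarized electrons and the same confinement frequency $\omega_0$ in both dots. Lengths are measured in units of $\sqrt2\lambda$, with $\lambda^2=\hbar/[m^*(\omega_c^2+4\omega_0^2)^{1/2}]$, and energies in units of $e^2/\sqrt2\epsilon\lambda$. The orbitals are then $z^\ell e^{-|z|^2/2}$. We write $D=d/\sqrt2\lambda$ for the separation and $\Delta$ for the gap $\Delta_{\rm SAS}$. Up to a constant the Hamiltonian is $\gamma L+H$, where $\gamma>0$ and $H$ is the lowest-Landau-level projection of

$$\sum_{i<j}\frac1{\sqrt{|z_i-z_j|^2+D^2\eta_{ij}}}-\frac\Delta2\sum_i\tau_i^x. \tag{1}$$

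Here $\sigma_i=\pm$ labels the layer, $\tau_i^x$ reverses it, and $\eta_{ij}$ is 1 if $\sigma_i\ne\sigma_j$ and 0 otherwise. The layer exchange $P=\prod_i\tau_i^x$ is conserved.

Center-of-mass excitations never occur in the ground state. We therefore let $E(L)$ be the lowest eigenvalue of $H$ among translation-invariant antisymmetric states of angular momentum $L$ and either parity. We call $L$ *magic* if it is the only minimizer of $E(L')+\gamma L'$ for some $\gamma>0$. The magic numbers are thus the corners of the lower convex hull of $E$ at fixed $D$ and $\Delta$. The critical angular momentum $L_c$ is the largest magic number outside the single-dot sequence $L\equiv L_0\pmod n$. Below, $c$ and $C$ denote positive constants that may change from line to line.

For three electrons define

$$\theta=\frac{D^4}{6\sqrt3\,L},\qquad \kappa=\frac94\Big(L+\frac{2D^2}3\Big)^{-5/2},\qquad T=\frac{\Delta e^{-\sqrt3\theta}}\kappa. \tag{2}$$

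Let $j$ be an integer nearest to $3\theta/\pi$, and put $\varphi=|\theta-j\pi/3|$.

**Theorem 1.** *Let $N=3$ and fix $\delta>0$ and $D_0>0$.*

*(a) If $D$ is large enough and $\Delta\le cD^{-5}$, the magic numbers up to $(1-\delta)2D^2/3$ are exactly the odd integers.*

*(b) Let $L\to\infty$ with $D\ge D_0$, $L\ge(1+\delta)2D^2/3$ and $\Delta L^{3/2}\to0$. Then*

$$E(L)=F(L)-\Delta e^{-\sqrt3\theta}\Big|\cos\Big(\frac{2\pi L}3+\theta\Big)\Big|+o(\Delta)+O(L^{-3}), \tag{3}$$

*where $F$ is smooth, independent of $\Delta$, and $F''=\kappa[1+o(1)]$.*

*Order the residues of $L$ modulo 3 by decreasing $|\cos(2\pi L/3+\theta)|$, so that the first is $L\equiv j$. If $\Delta L^{5/2}$ stays bounded, then for large $L$ the first residue is magic. The second and third are magic precisely when, respectively,*

$$T\cos(\pi/3+\varphi)<1,\qquad T(\cos\varphi+3\sqrt3\sin\varphi)<2, \tag{4}$$

*provided the two sides of the relevant inequality differ by at least $\delta$. If instead $T\to\infty$ with $\theta$ bounded and $\varphi\le\pi/6-\delta$, only the first residue can be magic.*

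*(c) If $D\ge D_0$, $\Delta>0$ and $\Delta D^6\to0$, then $L_c/L_*\to1$, where $L_*$ is the unique root with $\theta<\pi/6$ of*

$$\Delta L^{5/2}e^{-\sqrt3\theta}\cos(\pi/3+\theta)=\frac94. \tag{5}$$

For large $D$ and bounded $\Delta D^{10}$, the theorem lists all magic numbers from $L=1$ up to the crossover, apart from transition regions of small relative width. Period two ends at $2D^2/3=d^2/3\lambda^2$, and then every integer is magic until $T$ becomes of order one. If $\Delta D^{10}$ is a large constant, this happens while $\theta$ is still large. The dot then passes through the period-three sequences $L\equiv j$, with $j$ decreasing in unit steps to zero.

Equation (5) has two simple limits:

$$L_c\simeq\Big(\frac9{2\Delta}\Big)^{2/5}\quad(\Delta\ll D^{-10}),\qquad L_c\simeq\frac{d^4}{4\sqrt3\pi\lambda^4}\quad(D^{-10}\ll\Delta\ll D^{-6}).$$

In the second limit the critical angular momentum does not depend on the tunneling.

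For general $N$, consider shapes $\omega\in\mathbb C^N$ with $\sum\omega_i=0$ and $\sum|\omega_i|^2=1$, taken up to rotation. With $r_{ij}=|\omega_i-\omega_j|$, put

$$U_\sigma(\omega;x)=\sum_{i<j}(r_{ij}^2+x\eta_{ij})^{-1/2},\qquad K_\sigma=-\frac12\sum_{i<j}\frac{\eta_{ij}}{r_{ij}^3}, \tag{6}$$

and $U(\omega)=U_\sigma(\omega;0)$. We use two hypotheses, which are checked below for $3\le N\le7$.

**(H1)** $U$ has a single minimizing shape up to relabeling, and this minimum is nondegenerate. Its energy is $U_0$ and its rotational symmetry has order $n\ge2$. The rotation through $2\pi/n$ permutes the electrons by $R$.

**(H2)** At this shape, the layer configurations minimizing the Ising energy $K_\sigma$ form one orbit $G\sigma_0$ of the abelian group $G$ generated by $R$ and $P$. Moreover $R\sigma_0\ne\sigma_0$.

Consider the characters $\chi$ of $G$ that equal one on the stabilizer of $\sigma_0$, and write $\chi(R)=e^{2\pi ik/n}$ with $0\le k<n$. For $\chi\neq1$, let $h_\chi$ be the least number of electrons that must change layer to turn $\sigma_0$ into some $g\sigma_0$ with $\chi(g)\ne1$. Define

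$$c_\chi=\sum_{g\sigma_0}[1-{\rm Re}\,\chi(g)]\,t(g\sigma_0),\qquad t=\sum_{\rm orders}\ \prod_\sigma\frac1{K_\sigma-K_{\sigma_0}}. \tag{7}$$

The first sum runs over the distinct configurations attaining $h_\chi$. The second runs over the $h_\chi!$ orders of moving the electrons, and the product is over the intermediate configurations.

No intermediate configuration is a minimizer $g'\sigma_0$. Otherwise one of $g'$ and $g'^{-1}g$ would have $\chi\ne1$ at a smaller distance. Hence $0<c_\chi<\infty$.

**Theorem 2.** *Assume (H1) and (H2), and fix $D>0$. Let $h$ be the largest $h_\chi$ with $k\ne0$. As $\Delta\to0^+$,*

$$L_c^{1+3h/2}=[1+o(1)]\,\frac{3U_0}8\Big(\frac2\Delta\Big)^hD^{2h-2}\max_{\chi:\,h_\chi=h}\frac{k(n-k)}{c_\chi}. \tag{8}$$

*The hypotheses hold for $3\le N\le7$ and give the following values. The constant $A_7$ is the one defined by Eqs. (7) and (8).*

| $N$ | molecule | $n$ | $h$ | $L_c$ |
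|---|---|---|---|---|
| 3 | triangle | 3 | 1 | $(9/2\Delta)^{2/5}$ |
| 4 | square | 4 | 4 | $(49.0\,D^6/\Delta^4)^{1/7}$ |
| 5 | pentagon | 5 | 1 | $(181/\Delta)^{2/5}$ |
| 6 | centered pentagon | 5 | 2 | $(164\,D^2/\Delta^2)^{1/4}$ |
| 7 | centered hexagon | 6 | 6 | $A_7\,D/\Delta^{3/5}$ |

The mechanism is a competition between two small energies. The curvature of $E(L)$, of order $L^{-5/2}$, tends to make every $L$ a ground state. Tunneling between equivalent layer configurations favors one residue.

For three electrons there is a further effect. The electron that is alone in its layer distorts the triangle, and tunneling moves this distortion around the molecule. Because the space of shapes is a phase space, the overlap between successive distortions is complex, and it equals $e^{-\sqrt3\theta+i\theta}$. Related effects are Ham's reduction factors and Berry phase in Jahn–Teller systems, and the oscillating tunnel splitting of large spins [8].

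To prove the theorems we need $E(L)$ to accuracy $o(L^{-5/2})$. Harmonic limits and expansions of this type are known for Toeplitz operators with smooth scalar symbols [9]. Our symbol is singular and matrix-valued, so we give the arguments in full. Uniformity in the parameters is always obtained by passing to subsequences.

Translation-invariant states are homogeneous polynomials $\psi$ of degree $L$ on $\sum z_i=0$, with values in the layer space. We treat the electrons as distinguishable at first. Write $z=\sqrt\rho\,\omega$. In every such state $\rho$ is independent of $\omega$ and has the Gamma distribution with mean $\Lambda=L+N-1$. The energy is therefore the average over shapes, in the state $\psi$, of the matrix

$$\mathcal V(\omega)=\Big\langle\sum_{i<j}(\rho r_{ij}^2+D^2\eta_{ij})^{-1/2}\Big\rangle_\rho-\frac\Delta2\sum_i\tau_i^x.$$

Put $x=D^2/L$. By Jensen's inequality the first term is at least

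$$\sum_{i<j}(\Lambda r_{ij}^2+D^2\eta_{ij})^{-1/2}\ \ge\ L^{-3/2}(L-N/2)\,U_\sigma(\omega;x). \tag{9}$$

Away from collisions it equals $L^{-3/2}[LU_\sigma+W_\sigma+O(1/L)]$, with $W_\sigma(\omega;x)$ smooth.

For $N=3$ the classical problem can be solved exactly. Set $w=e^{2\pi i/3}$ and $z_l=(w^lX+w^{-l}Y)/\sqrt3$. On the unit sphere, the side opposite electron $l$ has squared length $1-2\,{\rm Re}(w^l\bar XY)$. So for $\sigma=(+,+,-)$, $U_\sigma$ is a convex function of the point $2\bar XY$ of the unit disk, with positive definite Hessian for finite $x$.

By symmetry its minimum has $\bar XY=-v/2$ real, with $r_{12}^2=1+v$ and $r_{13}^2=r_{23}^2=1-v/2$. The derivative in $v$ vanishes at $v=2x/3$. For $x<3/2$ there are thus two nondegenerate minima,

$$(X,Y)=(\cos\alpha,-\sin\alpha),\qquad \sin2\alpha=2x/3,\quad 0\le\alpha<\pi/4, \tag{10}$$

and its mirror image under $X\leftrightarrow Y$. Their energy is $u(x)=3(1+2x/3)^{-1/2}$. The case $x=0$ proves (H1) for $N=3$.

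For $3/2<x\le\infty$ the only minimum is the collinear shape $v=1$, with $u(x)=2^{-1/2}+2(1/2+x)^{-1/2}$. It is nondegenerate, since convexity gives $U_\sigma-u\ge c|X+Y|^2$. Configurations with all three electrons in one layer have $U_\sigma\ge3\ge u$.

Define $E_{\rm cl}(L)=L^{-1/2}u(D^2/L)$ for Theorem 1, and $E_{\rm cl}(L)=U_0L^{-1/2}$ for Theorem 2. Both functions are $C^1$ and convex, with $E_{\rm cl}''\ge cL^{-5/2}$. For all $L$,

$$E(L)\ge E_{\rm cl}(L+C)-N\Delta/2. \tag{11}$$

In the first case this follows from Eq. (9) with $C=2$. In the second take $C=N-1+U_0^2D^2$. If some $r_{ij}\le1/U_0$, that pair alone gives the bound. Otherwise $\Lambda r_{ij}^2+D^2\le r_{ij}^2(L+C)$ for every pair, and the bound again follows.

We expand about the minima, which we call wells, in two regimes. Throughout, $s=\Delta L^{3/2}/2$.

- **Regime A.** Here $N=3$, $\Delta=0$ and $\sigma=(+,+,-)$, and $x$ lies in a compact subset of $[0,3/2)$ or of $(3/2,\infty]$. The wells are the minima just found. Put $u=u(x)$ and $M=0$.
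- **Regime B.** Here (H1) holds, $D^4/L\to0$ and $\Delta$ is arbitrary. The wells are the minima of $U$. Put $u=U_0$ and $M=D^2K-s\sum_i\tau_i^x$, a transverse-field Ising model.

Let $\mu$ be the lowest eigenvalue of $M$, and put $e_L=Lu+W+\mu$. Here $W$ is evaluated at a well, with $x=0$ in regime B.

At a well choose orthonormal coordinates $(z_0,z')$ with $z_0$ along the well, and represent $\psi$ by $f(\zeta)=\psi(1,\zeta/\sqrt L)$. The squared norm is proportional to $\int|f|^2(1+|\zeta|^2/L)^{-\Lambda}$, and this weight tends to $e^{-|\zeta|^2}$.

Let $q(\zeta)$ be the quadratic term of the classical energy at the well. Let $Q$ be the oscillator Hamiltonian with form $\int q|f|^2e^{-|\zeta|^2}$ on entire functions. Since $q$ is positive definite, a Bogoliubov transformation shows that $Q$ has a gap above a unique, even, Gaussian ground state $f_0$. It also shows that $Q$ preserves each space of functions $pf_0$ with $p$ a polynomial of bounded degree. We call the union of these spaces $\mathcal S$.

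**Lemma 1.** *In both regimes, the eigenvalues of $L^{3/2}H-e_L$ below any fixed level differ by $o(1)$ from those of $Q+M-\mu$, taken once for each well. The same holds within each sector of permutation symmetry and parity.*

*Proof.* Put $\mathcal M=L^{3/2}\mathcal V-e_L$, and let $r$ be the distance to the nearest well. Then

$$\mathcal M\ge cLr^2-C\ \ \text{everywhere},\qquad \mathcal M=q+M-\mu+o(1)\ \ \text{for bounded }\zeta. \tag{12}$$

In regime A this follows from Eq. (9) and nondegeneracy. In regime B we use, near a well,

$$LU_\sigma=LU+D^2K_\sigma+O(D^2r+D^4/L),\qquad D^2r\le(D^2/\sqrt L)(1+Lr^2).$$

Away from the wells $L(U_\sigma-U_0)\ge cL\gg D^2$. The tunneling terms of $L^{3/2}\mathcal V$ and $M$ are identical, so the size of $\Delta$ plays no role.

Pass to a subsequence along which $x$ and the eigenvectors of $M$ converge, and the eigenvalues of $M-\mu$ converge in $[0,\infty]$.

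For the upper bound, take polynomials in $\zeta$ times eigenvectors of $M-\mu$ with bounded eigenvalue. These states are exponentially small outside a neighborhood of their well, and the Coulomb singularities are integrable. Their matrix elements therefore converge to those of $Q+M-\mu$.

For the lower bound, take normalized states of bounded energy. By Eq. (12), their weight outside the regions $|\zeta|\le a$ is $O(a^{-2})$. The functions $f$ are holomorphic and locally bounded in mean square, so a subsequence converges locally uniformly, with no loss of norm. Since $\mathcal M+C\ge0$, Fatou's lemma bounds the limit of their energies below by the energy of the limit.

The min–max principle completes the proof. Symmetry conditions pass to the limit, and the trial states can be symmetrized. ∎

In regime B an antisymmetric state is determined by $f$ at one well. Evaluating the Vandermonde determinant at the well gives ${\rm sgn}\,R=e^{2\pi iL_0/n}$. Antisymmetry therefore reduces to

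$$f(\hat R\zeta;R\sigma)=e^{-2\pi ik/n}f(\zeta;\sigma),\qquad k\equiv L-L_0\pmod n, \tag{13}$$

where $\hat R$ is a unitary map that leaves $f_0$ invariant. The sign of $k$ is immaterial in what follows.

**Lemma 2.** *In regime B let $s\ge s_0>0$, and suppose that $D$ is fixed or $N=3$. Then no sufficiently large $L$ with $k\ne0$ is magic.*

*Proof.* By the Perron–Frobenius theorem, the ground state of $M$ is unique and invariant under $R$. The levels of $M$ with $k\ne0$ lie at least $c$ higher. For fixed $D$ this follows from continuity in $s$, since the gap grows like $2s$ at large $s$. For $N=3$ those levels are $-D^2\pm s$, whereas the uniform superposition of the six mixed configurations has energy $-D^2-2s$.

Let $q_0$ be the lowest eigenvalue of $Q$. By Lemma 1, $L^{3/2}E(L)-e_L-q_0$ is $o(1)$ for $k=0$ and at least $c$ otherwise. Over $n$ consecutive steps, $L^{-3/2}(e_L+q_0)$ is linear in $L$ up to $O((1+D^2)L^{-5/2})=o(L^{-3/2})$. So each point with $k\ne0$ lies above the chord joining the adjacent points with $k=0$. ∎

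**Lemma 3.** *(i) In regime A the lowest eigenvalue at each well is $F(L)+O(L^{-3})$, where*

$$F(L)=L^{-1/2}\Big[u(x)+\sum_{a=2}^4L^{-a/2}u_a(x)\Big].$$

*The $u_a$ are smooth in $x$, or in $x^{-1/2}$ when $x>3/2$. The corresponding state is $f_0+o(1)$.*

*(ii) In regime B let $D$ be fixed, assume (H2), and let $s\le s_0$ with $s_0$ small. The lowest energy in the sector of a character $\chi$ occurring on $G\sigma_0$ is*

$$F(L)+L^{-3/2}\Big\{c_\chi D^{2-2h_\chi}s^{h_\chi}\big[1+O(s+L^{-1/2})\big]+O(s^{N+1}+L^{-2})\Big\}. \tag{14}$$

*The first term in braces is absent for $\chi=1$. The function $F$ does not depend on $\chi$, and $F-E_{\rm cl}$ is $L^{-3/2}$ times a polynomial in $s$ and $L^{-1/2}$. All other sectors lie higher by at least $cL^{-3/2}$.*

*Proof.* Following Holstein and Primakoff [10], identify the normalized monomials $z_0^{L-|\nu|}z'^{\,\nu}$ with the number states of $N-2$ oscillators $b$. The number amplitudes of a function in $\mathcal S$ decay exponentially, so cutting them off at $|\nu|=L/2$ costs less than any power of $L$.

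With $\hat n=\sum_a b_a^\dagger b_a$, the relative angular momentum $m$ of a pair is a linear combination of $L-\hat n$, $b_a^\dagger b_{a'}$, $\sqrt{L-\hat n}\,b_a$ and their adjoints. Put $y_0=Lr_{ij}^2/2$, evaluated at the well. On $\mathcal S$, the operator $(m-y_0)/\sqrt L$ has an expansion in powers of $L^{-1/2}$ whose coefficients are polynomials in $b$ and $b^\dagger$.

The interaction of the pair is the average of $(2y+D^2\eta_{ij})^{-1/2}$ over a Gamma variable $y$ of mean $m+1$. Replace this integrand by its Taylor polynomial of degree $J-1$ about $y_0$. The result is a polynomial in $m$, because $y^a$ averages to $(m+1)\cdots(m+a)$.

The Taylor remainder is at most $C|y/y_0-1|^J(1+y^{-1/2})$. Its average is at most $CL^{-J}(|m-y_0|+\sqrt L)^J$, which is $O(L^{-J/2})$ on $\mathcal S$. Since $J$ is arbitrary, we have on $\mathcal S$, to any order,

$$L^{3/2}H=Lu+H_0+L^{-1/2}H_1+L^{-1}H_2+\cdots-s\sum_i\tau_i^x.$$

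The $H_a$ are polynomials in $b$ and $b^\dagger$, diagonal in $\sigma$, and in regime A smooth in the parameter. The matrix elements computed in Lemma 1 show that there is no term of order $\sqrt L$. They also show that, up to a constant, $H_0=Q$ in regime A and $H_0=Q+D^2K$ in regime B.

Let $\Pi$ project onto the ground space of $H_0$, let $S$ be its reduced resolvent, and let $H'$ collect the terms after $H_0$. Bloch's equations [10],

$$\Omega=\Pi+S(\Omega\Pi H'\Omega-H'\Omega),\qquad H_{\rm eff}=\Pi H'\Omega,$$

can be solved as formal series in $s$ and $L^{-1/2}$, since all the operators preserve $\mathcal S$. Each character occurs at most once in the ground space, so the eigenvectors of $H_{\rm eff}$ are fixed by symmetry.

Truncation at total order $N$ gives approximate eigenstates with residual $O(s^{N+1}+L^{-2})$. Antisymmetrizing them is harmless, because states at different wells overlap by less than any power of $L$. By Lemma 1 each sector has only one eigenvalue near the bottom of the spectrum, and this must be the one approximated. This proves (i), and the last sentence of (ii) also follows from Lemma 1.

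In regime B the eigenvalue for $\chi$ is $\sum_{g\sigma_0}\chi(g)H_{\rm eff}(g\sigma_0,\sigma_0)$. Only the tunneling term changes $\sigma$, one electron at a time. An entry with $\chi(g)\ne1$ therefore contains at least $h_\chi$ powers of $s$.

At order $s^{h_\chi}L^0$ the oscillators remain in $f_0$, and no intermediate configuration is a ground state. The entry is then $-s^{h_\chi}D^{2-2h_\chi}t(g\sigma_0)$. Subtracting the eigenvalue for $\chi=1$, and using $t(g\sigma_0)=t(g^{-1}\sigma_0)$, gives Eq. (14). ∎

In both cases $F'=E_{\rm cl}'+O(L^{-5/2})$ and $F''=E_{\rm cl}''+O(L^{-7/2})$. We also need to know that distant angular momenta cannot compete.

**Lemma 4.** *Suppose $s$ is bounded, $E(L)=E_{\rm cl}(L)+O(L^{-3/2})$ and $\gamma=-E_{\rm cl}'(L)+O(L^{-5/2})$. For large $L$, every minimizer of $E(L')+\gamma L'$ satisfies $|L'-L|<L^{3/4}$.*

*Proof.* The right side of Eq. (11) is convex. Its value and slope at $L$ differ from $E(L)$ and $-\gamma$ by $O(L^{-3/2})$ and $O(L^{-5/2})$. For $|L'-L|\ge L^{3/4}$ it exceeds its tangent by at least $cL^{-7/4}|L'-L|$, which dominates both errors. ∎

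In particular, a generic choice of $\gamma$ gives a magic number in this window. Within the window $F''$ is constant up to a factor $1+o(1)$. Suppose that there

$$E(L')=F(L')+F''(L)\,[\beta(L')+o(1)]$$

with $\beta$ periodic and bounded, except on residues where it tends to $+\infty$. The magic numbers are then the corners of the lower convex hull of $(L'-L)^2/2+\beta(L')$, whenever that test is passed or failed with a fixed margin. We call this the *hull test*.

*Proof of Theorem 1(a).* First let $L$ be large and $\Delta=0$. Configurations with all electrons in one layer cost an extra energy of order $L^{-1/2}$. At the collinear well, the exchange of electrons 1 and 2 acts as $f(\zeta)\to(-1)^Lf(-\zeta)$. Since $f_0$ is even, it is allowed exactly when $L$ is odd.

Lemmas 1 and 3 give $E=F+O(L^{-3})$ for odd $L$, and $E\ge F+cL^{-3/2}$ for even $L$. Tunneling moves each level by at most $3\Delta/2$. This is a small fraction of $F''$ when $L<D^2$ and $\Delta D^5$ is small. The hull test therefore selects the odd integers.

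Finitely many $L$ remain. Let $m$ be the largest odd integer not exceeding $L'$, and let $V_m=\Gamma(m+\frac12)/(\sqrt2\,m!)$ be the intralayer pair energy. For every $L'\ge1$,

$$|E(L')-V_m|\le2/D+3\Delta/2.$$

The lower bound holds because some pair always shares a layer. The upper bound comes from the state $(z_1-z_2)^m(2z_3-z_1-z_2)^{L'-m}$. Since $V_m$ is strictly decreasing and strictly convex, the claim follows for large $D$. ∎

*Proof of Theorem 1(b).* The exchange of electrons 1 and 2 swaps the two wells (10). At $\Delta=0$ there is thus, for every large $L$, one low-lying normalized function $\Phi$ antisymmetric in that pair. It yields two degenerate states, with two electrons in the upper or in the lower layer. Their energy is $F+O(L^{-3})$.

All other levels are higher by at least $cL^{-3/2}$. For mixed configurations this is Lemma 1. For one-layer configurations it follows from Lemma 3(i) at $x=0$, because $u'<0$ and $D\ge D_0$. First-order perturbation theory in $\Delta$ therefore has error $O(\Delta^2L^{3/2})=o(\Delta)$.

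Let $\mathcal C$ be the cyclic relabeling $(X,Y)\to(wX,w^{-1}Y)$. Each of the two states has components $\Phi$, $\mathcal C\Phi$ and $\mathcal C^2\Phi$, divided by $\sqrt3$, according to which electron is alone. One tunneling event reverses the populations and makes either of the other two electrons the lone one. The levels with $P=\pm1$ are consequently shifted by

$$\mp\Delta\,{\rm Re}\langle\Phi,\mathcal C\Phi\rangle .$$

If $\theta\to\infty$, the wells of $\Phi$ and $\mathcal C\Phi$ are at least $cx\gg L^{-1/2}$ apart, and the overlap tends to zero.

If $\theta$ is bounded, then $x\to0$, $q\to\frac94|\zeta|^2$ and $f_0\to1$. Up to $o(1)$ in norm, the state at the well (10) is then the normalized polynomial $(X\cos\alpha-Y\sin\alpha)^L$. Since $L\sin^2\alpha=D^4/9L+o(1)$, its overlap with its image under $\mathcal C$ is

$$(w\cos^2\alpha+w^{-1}\sin^2\alpha)^L=w^Le^{(w-1)D^4/9L}+o(1)=w^Le^{-\sqrt3\theta+i\theta}+o(1).$$

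The mirror well contributes the complex conjugate, and cross terms between the two wells vanish in the limit. Taking the lower parity gives Eq. (3).

The three values of $|\cos(2\pi L/3+\theta)|$ are $\cos\varphi$, $\cos(\pi/3-\varphi)$ and $\cos(\pi/3+\varphi)$, and the first is the sum of the other two. If $\Delta L^{5/2}$ is bounded, the hull test applies with $\beta$ equal to $-T$ times these values. There are three cases.

- The first residue minimizes $\beta$, so it is always a corner.
- The second lies below the chord joining the adjacent points of the first residue by $1-T\cos(\pi/3+\varphi)$. Its own second difference is at least this large, so it is a corner exactly when this quantity is positive.
- The third has the smallest second difference, namely $1-T(\cos\varphi+3\sqrt3\sin\varphi)/2$. It is a corner exactly when this is positive.

These are the conditions (4). If $T\to\infty$ with $\theta$ bounded and $\varphi\le\pi/6-\delta$, the second and third residues lie above the chord by at least $c\Delta$, which exceeds all the errors. ∎

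*Proof of Theorem 1(c).* The function $a(\theta)=e^{-\sqrt3\theta}\cos(\pi/3+\theta)$ decreases from $1/2$ to $0$ on $[0,\pi/6]$. So Eq. (5) has one root, and $L_*$ is comparable to $\max(D^4,\Delta^{-2/5})$. It follows that $L_*\to\infty$, $D^2/L_*\to0$ and $\Delta L_*^{3/2}\to0$.

Let $L\ge(1+\delta)L_*$ be not divisible by three. Along a subsequence, either $s\ge s_0>0$ or $s\to0$. In the first case $D^4/L\le(\Delta D^6/2s_0)^{2/3}\to0$, and Lemma 2 shows that $L$ is not magic.

In the second case, Eq. (3) puts $L$ above the chord through the adjacent multiples of three by at least $\Delta a(\theta)-\kappa-o(\Delta+\kappa)$. This is positive, because $a(\theta)\ge c$ and $\Delta a(\theta)\ge(1+\delta)^{5/2}\kappa$.

Now take $L\simeq(1-\delta)L_*$ with $\delta<1/2$, so that $\theta<\pi/3$. Suppose first that $T$ is bounded. If $\theta\le\pi/6$, then $T\cos(\pi/3+\varphi)\le(1-\delta)^{5/2}+o(1)$, and the residue 1 is magic. If $\theta>\pi/6$, it is magic because $j=1$.

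If instead $T\to\infty$, Eq. (5) gives $\theta\to\pi/[6(1-\delta)]$. The magic number supplied by Lemma 4 is then congruent to 1, by part (b). In every case $L_c\ge(1-\delta-o(1))L_*$. ∎

*Proof of Theorem 2.* Lemma 2 disposes of $s\ge s_0$. For $s\le s_0$ we use Eq. (14), with $F''\simeq\frac34U_0L^{-5/2}$. If $s^hL\to\infty$, every point with $k\ne0$ lies above the chord through the adjacent points with $k=0$.

If $s^hL$ tends to a positive limit, the hull test applies with $\beta(0)=0$ and

$$\beta(k)=\frac4{3U_0}\,s^hL\,D^{2-2h}\min c_\chi .$$

The minimum is over the characters of residue $k$ with $h_\chi=h$, and it is $+\infty$ if there are none. The points with $k=0$ are corners. There is a further corner between two of them exactly when $\beta(k)<k(n-k)/2$ for some $k$. Since $s^hL=(\Delta/2)^hL^{1+3h/2}$ increases with $L$, this proves Eq. (8).

It remains to check the hypotheses. The critical points of $U$ are the planar central configurations of equal masses. Moczurad and Zgliczyński [11] proved by interval arithmetic that their list of these is complete for $N\le7$, and that each is nondegenerate modulo rotation. The lowest-energy members are the molecules in the table, which gives (H1).

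For (H2) we maximize the total weight $r_{ij}^{-3}/2$ of the bonds between different layers.

*$N=3$ and $5$.* The optimum alternates around the ring except on one bond. For $N=5$ this holds because sides are heavier than diagonals. One move turns $\sigma_0$ into $R^{\pm1}P\sigma_0$, so $h=1$ and $c_\chi=2[1-\chi(P)\cos(2\pi k/N)]$. The maximum in Eq. (8) is $2$ for $N=3$, where $U_0=3$. It is $12/(3-\sqrt5)$ for $N=5$, where $U_0=15.388$.

*$N=4$.* Sides and diagonals have weights $J_1=\sqrt2$ and $J_2=1/2$, and $U_0=2+4\sqrt2$. The two alternating configurations are optimal, so $k=2$ and $h=4$. One or three moves cost $2J_1-J_2$. Two moves cost $2J_1-2J_2$ in 16 of the orders and $4J_1$ in the other 8. Hence

$$c_\chi=\frac2{(2J_1-J_2)^2}\Big(\frac8{J_1-J_2}+\frac2{J_1}\Big)=3.750 .$$

*$N=6$.* Here $U_0=26.569$. Take the weight $5^{3/2}/2$ of a central bond as the unit. Sides and diagonals then have weights $J_1=(2\sin36^\circ)^{-3}$ and $J_2=(2\sin72^\circ)^{-3}$.

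The central electron may share its layer with none, one, two adjacent or two nonadjacent ring electrons. The totals are $5$, $4+2J_1+2J_2$, $3+2J_1+4J_2$ and $3+4J_1+2J_2$. Larger sets give less than their complements, so the last case is optimal.

The nearest optimal configurations are two moves away. They are $R^{\pm2}\sigma_0$, with $t=2J_1/(2J_1-1)$, and $R^{\pm1}P\sigma_0$, with $t=2$. Thus $h=2$. Restoring the unit, the maximum in Eq. (8) is attained at $k=2$, with $c_\chi=1.454$.

*$N=7$.* Take a central bond as the unit. Any departure from the two alternating ring patterns loses $l\ge2$ sides of weight one. It gains at most $l/2$ central bonds and at most four bonds of weight $3^{-3/2}$, which is less in total. The optimal ring therefore alternates, with the center in either layer. The only nonzero residue is $k=3$, and $h=6$. ∎

The hull test also gives the sequences just below $L_c$. For $N=4$ all even $L$ are magic there, so Eq. (8) locates, in the weak-tunneling limit, the change of period seen in Ref. [5]. For $N=5$ the crossover has two stages. Every integer is magic up to $0.31L_c$, and from there to $L_c$ the magic numbers are $L\equiv0,2,3\pmod5$.

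For the parameters of Ref. [4] at 10 T, we have $D^2\simeq3.2$ and an energy unit of about 10 meV. Equation (5) gives $L_*\simeq10$ for $\Delta_{\rm SAS}=0.2$ meV, where the diagonalization shows the change of period at $L=9$. For 0.5 meV it gives $L_*\simeq7.5$, where no new magic numbers were found. Those angular momenta are small and the dots were unequal, so this comparison tests only the order of magnitude.

Our results are asymptotic. They do not give the size of $L_c$ for widely separated dots with $\Delta\gtrsim D^{-6}$. Nor do they cover unequal confinement, which the far-infrared effect of Ref. [4] requires.

In conclusion, the critical angular momentum of a weakly coupled double dot obeys Eq. (5) for three electrons and Eq. (8) for up to seven. For three electrons, the known sequences of period two and three are separated by a sequence of period one and, at large separation, can also be separated by shifted sequences of period three.

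---

[1] R. B. Laughlin, Phys. Rev. B **27**, 3383 (1983); S. M. Girvin and T. Jach, Phys. Rev. B **28**, 4506 (1983); P. A. Maksym and T. Chakraborty, Phys. Rev. Lett. **65**, 108 (1990).

[2] P. A. Maksym, Phys. Rev. B **53**, 10871 (1996); P. A. Maksym, H. Imamura, G. P. Mallon and H. Aoki, J. Phys.: Condens. Matter **12**, R299 (2000); C. Yannouleas and U. Landman, Rep. Prog. Phys. **70**, 2067 (2007).

[3] J. J. Palacios and P. Hawrylak, Phys. Rev. B **51**, 1769 (1995); S. C. Benjamin and N. F. Johnson, Phys. Rev. B **51**, 14733 (1995). The transverse-field Ising description of the layer index is also used for bilayer Wigner crystals; see, for example, arXiv:2612.14797.

[4] H. Imamura, P. A. Maksym and H. Aoki, Phys. Rev. B **53**, 12613 (1996).

[5] H. Imamura, P. A. Maksym and H. Aoki, Phys. Rev. B **59**, 5817 (1999).

[6] N. Barberán and J. Soto, arXiv:cond-mat/0210081.

[7] B. Partoens, V. A. Schweigert and F. M. Peeters, Phys. Rev. Lett. **79**, 3990 (1997).

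[8] F. S. Ham, Phys. Rev. **138**, A1727 (1965); Phys. Rev. Lett. **58**, 725 (1987); A. Garg, Europhys. Lett. **22**, 205 (1993).

[9] A. Deleporte, arXiv:1609.05680; Yu. A. Kordyukov, arXiv:1809.06799.

[10] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940); C. Bloch, Nucl. Phys. **6**, 329 (1958).

[11] M. Moczurad and P. Zgliczyński, Celest. Mech. Dyn. Astron. **131**, 46 (2019). The energies are also tabulated by D. L. Ferrario, arXiv:math/0204198.
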